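\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The $p$-form Laplacian and intermediate Ricci curvature]{The Spectrum of the $p$-Form Laplacian Under a Lower Bound on Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive eigenvalues of the $p$-form Laplacian on a closed $n$-manifold are bounded below, for every $p$, in terms of the diameter, the volume and a lower bound on $\Ric_k$ with $k\le n/2$. No such bound holds for $k\ge\lceil n/2\rceil+2$.
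\end{abstract}
\maketitle

\section{Introduction}

One would like to know which one-sided curvature bounds keep the positive eigenvalues of the $p$-form Laplacian away from zero. For functions, a lower Ricci bound and an upper diameter bound suffice. For forms one must also exclude collapse \cite{CoCo}. Lott \cite{Lott} considered collapse with sectional curvature bounded below. He pointed out that in the noncollapsed case, uniform eigenvalue bounds would follow from a bi-Lipschitz finiteness theorem, and that such a theorem fails for Ricci curvature.

The uniform gap for sectional curvature became known as Lott's conjecture. It was recently proved by Lebedeva \cite{Leb}; see also \cite{GT,HM}. These arguments rest on the bi-Lipschitz stability of Alexandrov spaces. Under a lower Ricci bound there are a uniform gap \cite{Poi} and spectral convergence \cite{Ho26} for $1$-forms, while spectral convergence fails in higher degree \cite{Ho17}.

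This paper shows that a much weaker hypothesis than a sectional curvature bound controls all degrees. Recall that $\Ric_k\ge-k$ means that $\sum_{a=1}^k\sec(e_0,e_a)\ge-k$ for all orthonormal $e_0,\dots,e_k$. The condition weakens as $k$ grows. It is a sectional curvature bound for $k=1$ and a Ricci bound for $k=n-1$. Let $\lambda_{p,j}(M)$ be the $j$-th eigenvalue of the Laplacian on exact $p$-forms. By the Hodge decomposition, these numbers make up the positive spectrum in all degrees.

\begin{theorem}\label{T}
Given $n\ge2$ and $D,v>0$, there is a $c>0$ with the following property. Let $M$ be a closed connected Riemannian $n$-manifold with
\[
\Ric_k\ge-k\ \text{ for some }k\le n/2,\qquad \diam(M)\le D,\qquad \vol(M)\ge v .
\]
Then $\lambda_{p,j}(M)\ge c\,j^{2/n}$ for all $1\le p\le n$ and $j\ge1$.
\end{theorem}

The case $k=1$, $j=1$ is Lott's conjecture. The range of $k$ is nearly optimal: for each $n\ge6$ we give an example in which the conclusion fails with $k=\lceil n/2\rceil+2$.

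For $k\ge2$ neither triangle comparison nor a stability theorem is available. The closest earlier result on the topology of this class is a vanishing theorem for local Betti numbers, due to Reiser and Zarei \cite{RZ}. Part (a) of Proposition \ref{P} below is a statement of that kind.

Section \ref{S2} contains the only use of $\Ric_k$. There we show that the local cohomology in high degree is carried by Whitney forms of a definite scale. Section \ref{S3} proves Theorem \ref{T}. Its main points are a finite model of the de Rham complex at each scale, an integrality argument which inverts Poincar\'e duality on the model with uniform bounds, and a coarse version of Cheeger's Poincar\'e lemma on cones \cite{Ch}. The example ends that section, and Section \ref{S4} has some comments.

\section{Local cohomology}\label{S2}

Put $m=\lfloor n/2\rfloor$. Let $\cM$ be the class of closed connected oriented $n$-manifolds with $\Ric_m\ge-m$, $\diam\le D$ and $\vol\ge v$. Unless stated otherwise, constants depend only on $n,D,v$. Balls of radius $r\le1$ have volume comparable to $r^n$. We use the following consequences of the Ricci and volume bounds \cite{CC1,CC2,CN}.

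\begin{enumerate}
\item[(C1)] Call $B(x,R)$ \emph{$\delta$-conical} if it has pointed Gromov--Hausdorff distance at most $\delta R$ from a ball about the vertex of a metric cone. For given $x$ and $R\le1$, all but $\nu(\delta)$ of the balls $B(x,2^{-j}R)$, $j\ge0$, are $\delta$-conical.
\item[(C2)] In a noncollapsed limit, all tangent cones are metric cones. The set $\mathcal S^d$ of points at which no tangent cone splits off $\R^{d+1}$ has Hausdorff dimension at most $d$.
\item[(C3)] Call $B(x,R)$ \emph{regular} if $B(y,s)$ is contractible in $B(y,2s)$ for all $y\in B(x,R)$ and $s\le R$. For $R\le1$, the points $y\in B(x,R)$ with $B(y,\epsilon R)$ not regular have volume at most $\theta(\epsilon)R^n$, where $\theta(\epsilon)\to0$ as $\epsilon\to0$.
\end{enumerate}

Put $r_j=2^{-j}$. For each $j\ge0$ choose a maximal $r_j$-separated set and a smooth partition of unity $\{\phi_{j,y}\}$ indexed by it, with $\phi_{j,y}$ supported in $B(y,2r_j)$ and $|d\phi_{j,y}|\le C/r_j$. For a finite interval $I$ of integers, the products $\phi_\vv=\prod_{j\in I}\phi_{j,y_j}$ form a partition of unity. Its nerve $\cN_I$ is the union of the simplices $\sigma(u)=\{\vv:\phi_\vv(u)>0\}$, $u\in M$, and it defines a map $\pi:M\to\cN_I$. An alternating real cochain $a$ on $\cN_I$ has the Whitney form
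\[
Wa=\sum a(\vv_0,\dots,\vv_p)\,\phi_{\vv_0}\,d\phi_{\vv_1}\wedge\dots\wedge d\phi_{\vv_p}.
\]
The map $W$ commutes with $d$. The \emph{support} of $a$ is the closure of $\{u:a|_{\sigma(u)}\ne0\}$.

If $I\subset I'$, then forgetting factors gives a simplicial surjection $\cN_{I'}\to\cN_I$. So we regard $C^*(\cN_I)$ as a subcomplex of $C^*(\cN_{I'})$; this changes neither $Wa$ nor the support. Write $\cW_{r,A}=C^*(\cN_I)$ for $I=\{j:r/A\le r_j\le Ar\}$.

\begin{proposition}\label{P}
For each $A\ge1$ there is an $A'\ge2A$ such that the following hold for all $M\in\cM$, $x\in M$ and $r=r_j\le1/A'$.

{\rm(a)} If $p\le n-m$, then a closed $p$-form supported in $B(x,Ar)$ has a primitive supported in $B(x,A'r)$.

{\rm(b)} Suppose that $p\ge m$, or that $B(x,2Ar)$ is regular. Let a cocycle $a\in\cW^{p+1}_{r,A}$ and a $p$-form $w$ be supported in $B(x,Ar)$, with $dw=Wa$. Then there are $b\in\cW^p_{r,A'}$ and a form $w'$, both supported in $B(x,A'r)$, with $db=a$ and $w=Wb+dw'$.
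\end{proposition}

The proof uses partially convex functions, as in \cite{Wu,HL}. Given a continuous vector field $V$, call a smooth function $F$ \emph{$(j,V)$-convex} if $\tr_P\Hess F+VF>0$ for every tangent $j$-plane $P$. Positive linear combinations and regularized maxima preserve this property.

\begin{lemma}\label{L1}
Let $F$ and $F'$ be $(j,V)$-convex, with regular and transverse zero sets, and suppose that $L=\{F\le0\le F'\}$ is compact. Then $H^q(L,L\cap\{F'=0\})=0$ for $q\ge j$, and $H^q(L,L\cap\{F=0\})=0$ for $q\le n-j$.
\end{lemma}

\begin{proof}
Apply Morse theory to a small perturbation of $F'$ on $L$. Cells are attached at interior critical points, and at points of $\{F=0\}$ where $d(F'+\lambda F)=0$ with $\lambda>0$. The Hessian of $F'$, respectively of $F'+\lambda F$, has positive trace on every $j$-plane there. So all cells have dimension less than $j$. The second assertion follows by Lefschetz duality.
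\end{proof}

We will produce such functions by duality, following \cite{HL}. The obstruction is a set satisfying a maximum principle of the type studied by White \cite{Wh}.

\begin{lemma}\label{L2}
Let $K\subset B\subset M$ be nonempty compact sets and let $w\in B$. Suppose that no function which is $(j,V)$-convex on $B$ has $F(w)>\max_KF$. Then there are compact sets $K'\subset\Sigma\subset B$ with $\Sigma\ne\emptyset$, such that either $K'=\emptyset$, or $K'=K$ and $w\in\Sigma$, and the following holds.
\begin{itemize}
\item[(MP)] If $\Psi$ is smooth and $\Psi|_\Sigma$ has a local maximum at $y\notin K'$, then $\tr_P\Hess\Psi+V\Psi\le0$ for some $j$-plane $P$ at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there are positive measures $\mu_1$ on the Grassmann bundle over $B$ and $\mu_2$ on $K$, not both zero, with
\begin{equation}\label{HB}
\int(\tr_P\Hess F+VF)\,d\mu_1+\int(F(w)-F)\,d\mu_2=0
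\end{equation}
for all smooth $F$. Let $\Sigma$ be the projection of the support of $\mu_1$. If $\mu_2\ne0$, add $K'=K$ and $w$ to it.

Suppose that (MP) fails for $\Psi$ at $y$. We may assume that the maximum is strict. Take $F=\chi\circ\Psi$ near $y$, where $\chi$ is convex and nondecreasing, vanishes below $\Psi(y)-\epsilon$ and is positive above it. Cut $F$ off away from $y$; for small $\epsilon$ the cutoff acts only where $\chi\circ\Psi$ vanishes near $\Sigma$. Then both terms of (\ref{HB}) are nonnegative and one of them is positive, a contradiction.
\end{proof}

We also need the second variation formula. Let $\gamma$ be a minimizing unit speed geodesic from $y$ to $y'$, of length $\ell$. For $\xi\in T_yM$, let $\bar\xi$ be the parallel field along $\gamma$ determined by the component of $\xi$ normal to $\gamma$. Then $d(\exp_y\xi,\exp_{y'}\bar\xi)\le\ell(\xi)$, for a smooth function
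\begin{equation}\label{SV}
\ell(\xi)=\ell-\langle\xi,\gamma'\rangle-\tfrac12\int_\gamma R(\bar\xi,\gamma',\gamma',\bar\xi)+O(|\xi|^3).
\end{equation}

A \emph{blow-up} is a convergent sequence $(M_i,x_i)\to(X,x)$, where $M_i$ is obtained from a member of $\cM$ by multiplying distances by a factor that tends to infinity. Thus $\Ric_j\ge-o(1)$ for $j\ge m$. We realize the convergence in a common metric space, fix a large $R$ and put $B_i=\overline{B(x_i,R)}$.

Given $K\subset X$, we say that a function $F$ on $B_i$ \emph{$(\eta,\rho)$-separates} $K$ if $F<0$ within distance $\eta$ of $K$, and $F>0$ at distance at least $\rho$ from $K$. To find a convex $F$ of this kind it is enough to treat one far point $w$ at a time, and then take a regularized maximum.

\begin{lemma}\label{L3}
Suppose that $X=\R^l\times Y$, where $Y$ is a cone with vertex $o$, $x=(0,o)$ and $0\le l<m$. Let $K\subset(\R^l\times\{o\})\cap B(x,R)$ be compact and nonempty, and let $\rho>0$. Then there is an $\eta>0$ such that for large $i$, some $(m,0)$-convex function on $B_i$ $(\eta,\rho)$-separates $K$.
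\end{lemma}

\begin{proof}
If not, then along a subsequence Lemma \ref{L2} gives sets $K_i'\subset\Sigma_i$ converging to $K'\subset\Sigma\ne\emptyset$. Either $K'=\emptyset$, or $K'=K$ and $\Sigma$ contains a point $w\notin K$. Let $d_\Sigma$ be the distance from $\Sigma$. We first show that, in the weak sense,
\begin{equation}\label{HK}
\Delta d_\Sigma^2\le2(n-m)\qquad\text{on }\{0<d_\Sigma<d_{K'}\}.
\end{equation}
This is a form of the Heintze--Karcher inequality \cite{HeKa}.

Let a smooth function $f$ touch $d_{\Sigma_i}$ from below at $y'$. Let $\gamma$ be a shortest geodesic from $\Sigma_i$ to $y'$, and suppose that it starts at $y\notin K_i'$. The function $\Psi(\exp_y\xi)=f(\exp_{y'}\bar\xi)-\ell(\xi)$ has a local maximum on $\Sigma_i$ at $y$, with value $0$ and gradient $\gamma'$. Apply (MP) to $\Psi+N\Psi^2$ and let $N\to\infty$. This gives a parallel field $P$ of $m$-planes normal to $\gamma$, with
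\[
\tr_P\Hess f(y')\le-\int_\gamma\Ric_P,\qquad \Ric_P=\tr_PR(\cdot,\gamma',\gamma',\cdot).
\]
In the other $n-m-1$ normal directions, keep $y$ fixed and use the fields $(s/\ell)\bar\xi$. Also $\Hess f(\gamma',\gamma')\le0$. Adding,
\[
\Delta f(y')\le\frac{n-m-1}{\ell}-\int_0^\ell\Big(\big(1-\tfrac{s^2}{\ell^2}\big)\Ric_P+\tfrac{s^2}{\ell^2}\Ric(\gamma',\gamma')\Big)ds\le\frac{n-m-1}{\ell}+o(1).
\]
Since $d_{\Sigma_i}$ is locally semiconcave off $\Sigma_i$, this bound holds for its distributional Laplacian. Such bounds pass to the limit \cite{Ho15}, which gives (\ref{HK}).

Suppose that $K'=\emptyset$ or that $\Sigma\not\subset\R^l\times\{o\}$. For $\xi$ in the unit sphere of the cone $X$, put $\langle y,\xi\rangle=\lim_{s\to\infty}(s-d(y,s\xi))$. Then $\max_\Sigma\langle\cdot,\xi\rangle>\max_{K'}\langle\cdot,\xi\rangle$ for some $\xi$, which in the second case we take to be a direction in $Y$. So (\ref{HK}) holds far out in an open cone of directions. Rescaling, we get $\Delta d_x^2\le2(n-m)$ on an open set. But $\Delta d_x^2=2n$.

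In the remaining case, $d_\Sigma^2(u,z)=f(u)+d(o,z)^2$, where $f$ is the squared distance from $\Sigma$ in $\R^l$. Near $w$, (\ref{HK}) gives $\Delta f\le2(l-m)<0$. This is impossible, since $f$ has a minimum at $w$.
\end{proof}

The next lemma replaces the use of strainers. Its proof is by doubling variables, as in \cite{IL}. If $X=\R\times Y$, with first coordinate $t$, call a subset \emph{lower} if it is preserved by decreasing $t$.

\begin{lemma}\label{L4}
Let $X=\R\times Y$, let $K_1,K_2$ be closed lower sets meeting $B(x,R)$, and let $\rho>0$. For large $i$ there are a vector field $V$ on $M_i$ and two $(m+1,V)$-convex functions on $B_i$ which $(\rho/2,\rho)$-separate $K_1$ and $K_2$, respectively.
\end{lemma}

\begin{proof}
Choose points $p_i^\pm$ going slowly to infinity along the line, so that the functions $b^\pm=d(p_i^\pm,\cdot)$, normalized by constants, converge to $\mp t$. Put $e=b^++b^-$. Let $\xi^\pm$ denote the initial vector of any minimizing geodesic to $p_i^\pm$.

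By Hessian comparison, $-b^\pm$ has at each point a smooth lower support function with gradient $\xi^\pm$, whose Hessian has trace at least $-o(1)$ on every plane of dimension greater than $m$. (The extra dimension accounts for the radial direction.) For the function $-d(w,\cdot)^2$ the corresponding bound is $-2n-o(1)$.

Choose $N>32R/\rho^2$, then $\lambda$ large compared with $N$ and $R$, and put
\[
\tau=56\lambda^2,\quad C_0=3nN,\quad\Lambda=4(C_0+2),\quad\mu=C_0+2+\lambda\Lambda,\quad s_0=1/(8\mu).
\]
Let $G$ be the closed set of $y\in B_i$ such that $e(y')\ge e(y)-3\lambda\tau^{-1}d(y,y')$ for all $y'\in B(y,s_0)$. At a point of $G$ we have $|\xi^++\xi^-|\le3\lambda/\tau$ for all choices of $\xi^\pm$. The set of vectors $\xi^+$ is upper semicontinuous in the base point. So a partition of unity gives a continuous field $V_0$, with $|V_0|\le1$, that is within $7\lambda/\tau$ of every $\xi^+$ on $G$. Put $V=\Lambda V_0$.

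Suppose that the lemma fails for $K_1$, say. Let $K$ be its closed $\rho/2$-neighborhood, which is a lower set. Along a subsequence, Lemma \ref{L2} gives $K_i'\subset\Sigma_i$ and points $w_i\to w$ with $d(w,K)\ge\rho/2$. Normalize so that $t(w)=0$ and $b^\pm(w_i)=0$. Put $\varphi=t-Nd_Y(w,\cdot)^2$. Then $\varphi(w)=0$, while $\varphi<0$ on $K\cap\overline{B(x,R)}$ by the choice of $N$. Hence the maximum points of $\varphi$ on $\Sigma=\lim\Sigma_i$ lie outside $\lim K_i'$.

Consider
\[
g=-Nd(w_i,\cdot)^2+N(b^+)^2-(\tau+1)b^+-(\tau+\lambda)b^- .
\]
On $B(x_i,R+1)$ it has lower support functions $\underline g$ whose Hessians have trace at least $-C_0$ on planes of dimension greater than $m$. The function $g+\tau e$ is $2\lambda$-Lipschitz there. The limit of $g$ is $\varphi-\lambda t$, which is $(\lambda-\frac34)$-Lipschitz on $B(x,R+1)$.

Put $\psi(s)=(\lambda-\frac12)s-\mu s^2$, and maximize
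\[
g(y')-\psi(d(y,y'))-\lambda b^+(y)\qquad\text{over }y\in\Sigma_i,\quad d(y,y')\le s_0.
\]
The limit of this expression is at most $\varphi(y)-d(y,y')/8$, with equality when $y'=y$. So for large $i$, a maximizing pair has $y\notin K_i'$ and $d(y,y')<s_0$. Let $\beta$ be a lower support function for $-b^+$ at $y$.

\emph{Case $y'=y$.} Then $g\le g(y)+(\lambda-\frac12)d(y,\cdot)$ on $B(y,s_0)$. Hence $y\in G$ and $|\nabla\underline g(y)|\le\lambda-\frac12$. The function $\Psi=\underline g+\lambda\beta$ has a local maximum on $\Sigma_i$ at $y$. We have $\langle\xi^+,\nabla\Psi\rangle\ge\frac12$ and $|\nabla\Psi|\le2\lambda$, so $V_0\Psi\ge\frac14$. Therefore $\tr_P\Hess\Psi+V\Psi\ge-C_0-1+\Lambda/4>0$ for all $(m+1)$-planes $P$. This contradicts (MP).

\emph{Case $y'\ne y$.} Join $y$ to $y'$ by a minimizing geodesic $\gamma$. Maximality in $y'$ gives $\nabla\underline g(y')=\psi'\gamma'$ and $\Hess\underline g(\gamma',\gamma')\le-2\mu$. The function
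\[
\Psi(\exp_y\xi)=\underline g(\exp_{y'}\bar\xi)-\psi(\ell(\xi))+\lambda\beta(\exp_y\xi)
\]
has a local maximum on $\Sigma_i$ at $y$, and $|\nabla\Psi|\le2\lambda$ there. Let $\{\xi_a\}$ be an orthonormal basis of an $(m+1)$-plane $P$. The tensor $\sum\bar\xi_a\otimes\bar\xi_a$ is a convex combination of projections onto planes normal to $\gamma$ of dimension at least $m$. By (\ref{SV}), the second and third terms of $\Psi$ therefore contribute at least $-o(1)$ to $\tr_P\Hess\Psi$. Adding $\gamma'\otimes\gamma'$ to this tensor gives a convex combination of projections of rank greater than $m$. So the first term contributes at least $2\mu-C_0$. Thus
\[
\tr_P\Hess\Psi+V\Psi\ge2\mu-C_0-1-2\lambda\Lambda>0,
\]
which again contradicts (MP).
\end{proof}

We record the local cohomology of a blow-up in a sheaf on $X$. Fix a nonprincipal ultrafilter. Consider sequences of smooth forms on $M_i$ whose supports stay at bounded distance from $x_i$, and identify two sequences if they agree for almost all $i$. The support of a sequence is the limit of the supports along the ultrafilter. Using cutoff functions, one sees that these sequences are the compactly supported sections of a complex $\cF$ of soft sheaves on $X$.

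For compact sets $K'\subset K$, a class in $H^q(K,K';\cF)$ is represented by closed forms on the $\epsilon$-neighborhoods of $K$ in $M_i$ which vanish on the $\epsilon$-neighborhoods of $K'$. It is zero if there are primitives of the same kind for some smaller $\epsilon$.

\begin{lemma}\label{L5}
If a tangent cone of $X$ at $y$ splits off $\R^l$, then the cohomology stalk $\cH^q(\cF)_y$ vanishes for $q\ge\max(1,m-l)$.
\end{lemma}

\begin{proof}
A nonzero germ at $y$ consists of closed forms on balls $B(y_i,\rho)$, where $y_i\to y$, which for each $\epsilon>0$ are almost always nonexact on $B(y_i,\epsilon)$. A diagonal argument then gives a blow-up converging to the tangent cone, with a nonzero germ at the vertex. So we may assume that $X=\R^l\times Y$ is a cone with vertex $y$. Absorbing Euclidean factors into $Y$, we may also assume that $l=\max(0,m-q)$, so that $l<m$.

Let $K'\subset K$ be compact subsets of $\R^l\times\{o\}$, and represent a class as above. By Lemma \ref{L3}, choose $F$ and $F'$ which $(\eta,\epsilon/2)$-separate $K$ and $K'$. If $K'=\emptyset$, let $F'$ be $F$ plus a large constant. After adding small constants, Lemma \ref{L1} applies and gives
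\begin{equation}\label{high}
H^j(K,K';\cF)=0\qquad\text{for }j\ge m.
\end{equation}
This settles the case $l=0$.

Suppose that $l>0$. Let $S\subset\R^l\times\{o\}$ be a segment parallel to a coordinate axis, with coordinate $t$, and let $z$ be its upper endpoint, at height $t=0$. We claim that $H^j(S,z;\cF)=0$ for all $j$. By (\ref{high}) we may assume that $j\le m-1\le n-m-1$.

Represent a class by closed forms on the $\epsilon$-neighborhood of $S$ that vanish within $\epsilon$ of $z$. Apply Lemma \ref{L4} with $\rho=\epsilon/8$ to the lower sets
\[
K_1=\{t\le-\epsilon/2\},\qquad K_2=\{u:d(u,S\cup\{t\ge0\})\ge\epsilon/4\},
\]
and call the resulting functions $F$ and $F'$. The set $L=\{F\le0\le F'\}$ lies within $\epsilon/3$ of $S$, and our forms vanish near $L\cap\{F=0\}$. By Lemma \ref{L1} they have primitives on $L$ which vanish near $L\cap\{F=0\}$. Extend these by zero across $\{F=0\}$. This gives primitives on the $\epsilon/16$-neighborhood of $S$ that vanish within $\epsilon/16$ of $z$, and proves the claim.

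The claim says that $\cF$ has no compactly supported cohomology on half-open segments. By proper base change, the same is true on the product of such a segment with any cube in the other coordinates. Using this once in each coordinate of the cube $Q=[-1,0]^l$, we get $\cH^q(\cF)_y\cong H^{q+l}(Q,\partial Q;\cF)$. The right side vanishes by (\ref{high}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
(a) Suppose that the assertion fails along a sequence with $A'\to\infty$. By Poincar\'e duality there are closed $(n-p)$-forms on $B(x,A'r)$ that are not exact on $B(x,Ar)$. By (C1) there are scales $s$, with $r\ll s\ll A'r$, for which the blow-up by $1/s$ converges to a cone with vertex $x$. We obtain a nonzero germ of degree $n-p\ge m$ at the vertex, contrary to Lemma \ref{L5}.

(b) Suppose again that we have counterexamples with $A'\to\infty$, and blow up by $1/r$. Consider sequences of cochains with bounded supports that lie in $\cW_{r,A''}$ for some fixed but arbitrary $A''$. They are the compactly supported sections of a complex $\cW$ of soft sheaves on $X$. To cut off a cochain by a function, pass to a sufficiently fine nerve, and multiply the value on each simplex by the average of the function over the finest net points of its vertices.

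For given $A''$, there is an $\epsilon>0$ such that on each ball of radius $\epsilon r$ some $\phi_\vv$ is positive. The simplices $\sigma(u)$, for $u$ in this ball, form a cone with apex $\vv$. Hence $\cW$ has cohomology sheaves only in degree $0$, where $W:\cW\to\cF$ induces an isomorphism. The mapping cone $\cE$ of $W$, with $\cE^p=\cW^{p+1}\oplus\cF^p$, thus has $\cH^q(\cE)=0$ for $q\le0$ and $\cH^q(\cE)=\cH^q(\cF)$ for $q\ge1$.

By Lemma \ref{L5}, $\cH^q(\cE)$ vanishes for $q\ge m$. For $1\le q<m$ its stalks vanish outside $\mathcal S^{m-q-1}$, a set of covering dimension at most $m-q-1$ by (C2). A subsheaf of $\cH^q(\cE)$ generated by finitely many local sections has a finite filtration whose quotients are constant sheaves on locally closed subsets of $\mathcal S^{m-q-1}$. Compactly supported cohomology commutes with filtered colimits. So $H_c^a(U;\cH^q(\cE))=0$ for every open set $U$ and all $a\ge m-q$.

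The hypercohomology spectral sequence now gives $H^p_c(U;\cE)=0$ for $p\ge m$. If the balls $B(x,2Ar)$ are regular, then all the sheaves $\cH^q(\cE)$ vanish on $U=B(x,2A)\subset X$, and the same conclusion holds for all $p$. In either case the sequence $(a,w)$ is a coboundary in $\Gamma_c(B(x,2A);\cE)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S3}

The orientation cover satisfies the hypotheses with $2D$ in place of $D$, and its spectrum contains that of $M$. So we may assume that $M\in\cM$. We work at the scales $r=r_j$ with $j\ge j_0$. Proposition \ref{P} will be used with only finitely many values of $A$, and $j_0=j_0(n,D,v)$ is taken large enough for all of them. Constants may depend on the degree, but not on $M$ or $j$.

We use the language of controlled algebra \cite{Qu}. A \emph{based complex} at scale $r$ has a finite basis of \emph{generators} in each degree. Each generator $e$ is located at a point $x_e\in M$, and each $r$-ball contains boundedly many generators of a given degree. A linear map between based complexes, or complexes of forms, is \emph{controlled} if it enlarges supports by at most $Ar$. A controlled map of based complexes is \emph{bounded} if its matrix entries are bounded. It is \emph{tame} if the entries are also rational with bounded denominators. Differentials of based complexes are required to be tame.

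There are only finitely many tame matrices of a given size. This has the following consequence.
\begin{itemize}
\item[$(*)$] A solvable linear system of bounded size with tame coefficients has a solution bounded by a constant times the right side. If the right side is tame, so is some solution.
\end{itemize}

A complex is \emph{locally acyclic} in degree $p$ if for each $A$ there is an $A'$ such that a $p$-cocycle supported in $B(x,Ar)$ is the coboundary of an element supported in $B(x,A'r)$. A controlled chain map is a \emph{local equivalence} if its mapping cone is locally acyclic in all degrees. This property is preserved by composition and by controlled homotopy.

\begin{lemma}\label{L6}
There are based complexes $\cC_j$ and $\cK_j\supset\cC_j\oplus\cC_{j+1}$ at scale $r=r_j$, vanishing above degree $n$, and compatible controlled homotopy equivalences $\Phi$ from them to $\Omega^*(M)$, with the following property.

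Call a generator $e$ of degree $p\ge0$ \emph{good} if $p\ge m$, or if $B(x_e,A_pr)$ is regular; here the $A_p$ are suitable constants. If $e$ is good then so are the generators occurring in $de$. On the span of the good generators, $\Phi=W\alpha$ for a tame chain map $\alpha$ into $\cW_{r,A}$.
\end{lemma}

\begin{proof}
We construct $\cC=\cC_j$ by downward induction on the degree. At the same time we construct a controlled contraction $\kappa$ of the mapping cone $E$ of $\Phi$, where $E^p=\cC^{p+1}\oplus\Omega^p(M)$. Suppose that $\cC$ is defined in degrees above $p$, and that $d\kappa+\kappa d=1$ on $E$ in degrees above $p$.

Let $x$ be a point of the $r$-net. Let $y\in E^p$ be either a generator located within $r$ of $x$, or a form supported in $B(x,2r)$. Then $y-\kappa dy$ is a cocycle supported in $B(x,Ar)$, with $A$ already determined. We add generators of degree $p$, located at $x$, so that every such cocycle is a coboundary in a ball of radius $Cr$. We can then choose $\kappa y$ linearly, and extend it to all forms by the partition of unity. The cocycles in question are pairs $(c,w)$ with $dc=0$ and $dw=\Phi c$.

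Suppose that $p\ge m$. Consider the space of pairs $(c,b)$, where $c\in\cC^{p+1}$ is a cocycle supported in $B(x,Ar)$, $b\in\cW^p_{r,A'}$ is supported in $B(x,A'r)$, and $db=\alpha c$. This space has a tame basis. For each basis element add a generator $e$ with $de=c$ and $\alpha e=b$. Proposition \ref{P}(b) shows that this suffices if $A'$ is large.

Suppose that $p<m$. For each member $c$ of a tame basis of the cocycles of $\cC^{p+1}$ supported in $B(x,Ar)$, add a generator $e$ with $de=c$. Let $\Phi e$ be a primitive of $\Phi c$ given by Proposition \ref{P}(a). Another use of that statement, in degree $p$, shows that this suffices. If $p\ge0$ and $B(x,A_pr)$ is regular, with $A_p$ large, then $\alpha c$ is already defined. By Proposition \ref{P}(b) and $(*)$ it has a tame primitive $\alpha e$ supported near $x$, and we take $\Phi e=W\alpha e$.

The construction continues through the negative degrees, where no geometric input is needed. To obtain $\cK_j$, carry it out starting from the generators of $\cC_j\oplus\cC_{j+1}$.
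\end{proof}

Let $\cC$ be one of these complexes. Let $\cC^*$ be the dual based complex, graded so that its $p$-th term is the dual of $\cC^{n-p}$. Define $\Phi^*:\Omega^*(M)\to\cC^*$ by $(\Phi^*w)(c)=\int_Mw\wedge\Phi c$, and choose the signs of the differential so that $\Phi^*$ is a chain map.

The map $\Phi^*$ is the inclusion of $\Omega^*(M)$ in its algebraic dual, followed by the transpose of $\Phi$. The inclusion comes from a quasi-isomorphism of soft sheaves, by Poincar\'e duality. The transpose is a controlled homotopy equivalence. So $\Phi^*$ is a local equivalence, and induces an isomorphism on cohomology. By Proposition \ref{P}(a), $\cC^*$ is locally acyclic in degrees at most $m$.

We have no bounds on $\Phi$ in low degree. The next two lemmas invert $\Phi^*\Phi$ without them. Call $p$ a \emph{middle degree} if $m\le p\le n-m$. Call a tame chain map $Q:\cC\to\cC^*$ \emph{admissible} if $Q=\Phi^*\Phi+d\kappa+\kappa d$ in the middle degrees, for some bounded $\kappa$.

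\begin{lemma}\label{L7}
Admissible maps exist. Each of them is controlled homotopic to $\Phi^*\Phi$, and any two are joined by a bounded homotopy.
\end{lemma}

\begin{proof}
Let $\cN$ be a nerve carrying the image of $\alpha$. The formula $z(a\otimes b)=\int_MWa\wedge Wb$ defines a cellular $n$-cycle with bounded real coefficients. It lies in the subcomplex $\bigcup_\sigma\sigma\times\sigma$ of $\cN\times\cN$. By the de Rham theorem for Whitney forms, it represents $(\pi,\pi)_*[M]$ there. So $z-\partial u$ is an integral cycle, for some real chain $u$ of the subcomplex. Subtracting integer parts, we may assume that the coefficients of $u$ lie in $[0,1)$. Then $z-\partial u$ is integral and bounded.

Pull $u$ back by $\alpha$ to pairs of generators of degree at least $m$, and extend it by zero. This gives a bounded $\kappa$ for which the chain map $\Phi^*\Phi+d\kappa+\kappa d$ is tame in the middle degrees. Let $Q$ equal this map in those degrees. For a generator $e$ of degree less than $m$, define $Qe$ by downward induction as a tame solution of $dQe=Qde$. One exists by the local acyclicity of $\cC^*$ and $(*)$. In degrees greater than $n-m$, apply the same procedure to the transposed map, which is again a map from $\cC$ to $\cC^*$.

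For the other assertions, it suffices to show that a controlled chain map $f:\cC\to\cC^*$ which vanishes in the middle degrees has a controlled null-homotopy $h$, and that $h$ can be taken bounded if $f$ is. Put $h=0$ in degrees $m,\dots,n-m+1$. In lower degrees solve $dhe=fe-hde$ by downward induction, using $(*)$ in the bounded case. In higher degrees use the transpose.
\end{proof}

\begin{lemma}\label{L8}
Let $f$ be a tame local equivalence of based complexes. In any fixed finite range of degrees, $f$ has a bounded homotopy inverse, with bounded homotopies.
\end{lemma}

\begin{proof}
It is enough to construct a bounded contraction of the mapping cone $E$ in a given range of degrees $[p_0,p_1]$. Take a maximal $Lr$-separated set. Color it with $N$ colors so that points of the same color are at least $10Lr$ apart. By volume comparison, $N$ can be chosen independent of $L$. Let $d$ enlarge supports by at most $ar$ in degrees $[p_0,p_1+N]$, and take $L>(N+1)a$.

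Let $y$ be a point of the set, and let $\chi_y$ be the projection onto the generators in $B(y,3Lr)$. For any $A$, consider the subcomplex generated by the generators in $B(y,Ar)$ of degrees $[p_0,p_1+N]$. By local acyclicity, its inclusion into the part of $E$ near $y$ is zero on cohomology, and hence is null-homotopic. By $(*)$ there is a bounded $\kappa_y$ with $d\kappa_y+\kappa_yd=1$ on this subcomplex.

Put $F_0=1$. Inductively, taking $A$ large enough to allow for $F_{i-1}$, put
\[
F_i=F_{i-1}-dh_i-h_id,\qquad h_i=\sum_{y\text{ of color }i}\kappa_yF_{i-1}\chi_y .
\]
Then $F_i$ kills each generator $e$ of degree in $[p_0,p_1+N-i]$ which lies within $(2L-ia)r$ of a point $y$ of color at most $i$. For color $i$ this follows from the equation for $\kappa_y$. For earlier colors it holds because $F_{i-1}$ kills $e$ and every generator occurring in $de$. Thus $F_N=0$ in degrees $[p_0,p_1]$, and $\sum h_i$ is the required contraction.
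\end{proof}

Choose an admissible map $Q_j$ for $\cC_j$. Let $\Gamma_j$ be a bounded homotopy inverse for it in degrees $-1,\dots,n+1$. For an element $c$ of degree $p$ in a based complex at scale $r$, put $\|c\|_s=r^{n/s-p}\|c\|_{\ell^s}$. On forms, $\|\cdot\|_s$ is the $L^s$-norm.

\begin{lemma}\label{L9}
Let $Z$ be a closed $p$-form with $p\le n-m$, and put $c_j=\Gamma_j\Phi^*Z\in\cC_j^p$. There are $b_j\in\cK_j^{p-1}$ with $db_j=c_{j+1}-c_j$. Both $c_j$ and $b_j$ are supported within $Ar_j$ of the support of $Z$, and for $1\le s<\infty$,
\[
\|c_j\|_s\le C\|Z\|_s,\qquad\|b_j\|_s\le Cr_j\|Z\|_s .
\]
As $j\to\infty$, the forms $\Phi c_j$ converge to $Z$ as currents.
\end{lemma}

\begin{proof}
The cocycle $t=\Phi^*Z\in\cK_j^*$ pairs $Z$ with Whitney forms of degree $n-p\ge m$, which are bounded by $Cr_j^{p-n}$. Hence $\|t\|_s\le C\|Z\|_s$.

Write $\sim$ for equality up to the coboundary of a bounded map applied to $t$. Let $Q$ be admissible for $\cK_j$. By Lemma \ref{L8} there is a cocycle $c\in\cK_j$, obtained from $t$ by a bounded map, with $Qc\sim t$. Let $\iota:\cC_j\to\cK_j$ be the inclusion. Then $\iota^*Q\iota$ is admissible for $\cC_j$, so Lemma \ref{L7} gives
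\[
\iota^*Qc\sim\iota^*t\sim Q_jc_j\sim\iota^*Qc_j .
\]
The map $\iota^*Q$ is a tame local equivalence, so $c\sim c_j$ by Lemma \ref{L8}. In the same way $c\sim c_{j+1}$. This gives $b_j$ and the estimates.

Now fix $M$. For large $j$ all generators of nonnegative degree are good. Then $\Pi_j=\Phi\Gamma_j\Phi^*$ has, in every degree, a kernel that is bounded by $Cr_j^{-n}$ and supported within $Ar_j$ of the diagonal. Hence $\Pi_j(fw)-f\Pi_jw\to0$ uniformly, for any smooth function $f$ and form $w$. Also, $\Pi_j$ commutes with $d$ and induces the identity on cohomology, so $\Pi_j1=1$. By induction on the degree, $\Pi_j(f\,dw)\to f\,dw$ as currents. Thus $\Pi_jZ\to Z$.
\end{proof}

The following cone construction is where the number $n/2$ enters the analysis.

\begin{lemma}\label{L10}
Let $1\le p\le m$ and $s\ge1$, with $(p-1)s<n$. There are $c,C>0$ with the following property. Suppose that $B=B(y,R)$ is $\delta$-conical, with $\delta R\le cr_J$ and $r_J\le R\le1$. Let $Z$ be a closed $p$-form supported in $B$. Then $\Phi^*Z=dT$ for some $T\in\cC_J^*$ that is supported in $B(y,2R+Cr_J)$ and satisfies $\|T\|_s\le CR\|Z\|_s$.
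\end{lemma}

\begin{proof}
Put $\rho=r_J$. The dilations of the cone give maps $h_t:B\to B(y,2R)$, $t\in[0,1]$, not necessarily continuous, such that $h_1$ is the inclusion and
\[
|d(h_tu,h_tu')-t\,d(u,u')|\le C\delta R,\qquad d(h_tu,h_{t'}u)\le R|t-t'|+C\delta R .
\]
Give $B\times[0,1]$ the length pseudometric of $t^2g+R^2dt^2$. Points at distance at most $\eta$ have images at distance at most $4\eta+C\delta R$.

Let $\cN$ be the nerve carrying the image of $\alpha$. Choose $\eta$ comparable to $\rho$ so that for each $u\in M$, some $\phi_{\vv(u)}$ is positive on $B(u,5\eta)$. We may assume that $C\delta R<\eta$. Put
\[
S_\vv=\{(u,t):\vv(h_tu)=\vv\},\qquad g_\vv=\big(1-d(\cdot,S_\vv)/\eta\big)_+ .
\]
If $g_\vv(u,t)>0$, then $\vv\in\sigma(h_tu)$. So the functions $g_\vv/\sum g_{\vv'}$ are the barycentric coordinates of a $C/\rho$-Lipschitz map $H:B\times[0,1]\to\cN$. This map is constant on $B\times\{0\}$, and $H(u,t)\in\sigma(h_tu)$.

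For a generator $e$ of degree $n-p+1$, let $w_e$ be the Whitney form of $\alpha e$ on $\cN$. Put $T_1(e)=\int_{B\times[0,1]}Z\wedge H^*w_e$. Define $T_2$ in the same way from the linear homotopy between $H(\cdot,1)$ and $\pi$, which stays in $\sigma(u)$. By Stokes' theorem, $T=\pm(T_1+T_2)$ satisfies $dT=\Phi^*Z$. We have $|T_2(e)|\le C\rho^{p-n}\int_{B(x_e,C\rho)}|Z|$, so $\|T_2\|_s\le C\rho\|Z\|_s$.

Let $U_{e,t}$ be the set of $u$ at which $H(u,t)$ lies in a simplex on which $\alpha e$ is nonzero. For fixed $t$ these sets have bounded overlap and diameter at most $C\rho/t$. The Lipschitz bound on $H$ gives
\[
|T_1(e)|\le CR\,\rho^{p-1-n}\int_0^1t^{n-p}\int_{U_{e,t}}|Z|\;dt .
\]
By the H\"older and Minkowski inequalities,
\[
\|T_1\|_s\le CR\,\|Z\|_s\int_0^1t^{n/s-p}\,dt .
\]
The integral converges because $n/s>p-1$.
\end{proof}

Since $2(m-1)<n$, we can fix exponents $2<s_0<\dots<s_m$ with $(m-1)s_m<n$. Put $s_q=s_m$ for $q>m$. Say that a generator has \emph{level} $j$ if it belongs to $\cC_j$, or to $\cK_j$ but not to $\cC_j\oplus\cC_{j+1}$. A generator of nonnegative degree that is not good is \emph{bad}. For a given $M$ there are finitely many bad generators.

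\begin{lemma}\label{L11}
One can redefine $\Phi$ on the bad generators to get a map $\widetilde\Phi$ with the following properties. For each generator $e$ of degree $q\ge0$ and level $j$, the smooth form $\widetilde\Phi e$ is supported in $B(x_e,Ar_j)$, and
\[
d\widetilde\Phi e=\widetilde\Phi de,\qquad\|\widetilde\Phi e\|_{s_q}\le Cr_j^{n/s_q-q}.
\]
\end{lemma}

\begin{proof}
The assertion holds for good generators. We use downward induction on $q<m$. Put $p=q+1$, $s=s_q$ and $s'=s_p$.

Let $e$ be a bad generator of degree $q$ and level $j$, and put $r=r_j$. The form $Z=\widetilde\Phi de$ is closed, and $\|Z\|_{s'}\le Cr^{n/s'-p}$. By Proposition \ref{P}(a), it has a primitive $w$ supported in $B(x_e,A_1r)$, for a constant $A_1\ge1$. We will choose a large $N$, and then a $\delta$ that is small compared with $2^{-N}$. Constants called $C$ do not depend on these choices. Put $J=j+N$.

Call $e$ \emph{conical} if $B(y,4A_1r)$ is $\delta$-conical for some $y\in B(x_e,3A_1r)$. In this case Lemma \ref{L10} gives $T\in\cC_J^*$ with
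\[
dT=\Phi^*Z,\qquad\|T\|_{s'}\le Cr^{n/s'-q}.
\]
If $e$ is not conical, we use the solution $\Phi^*w$ of the same equation, together with $(*)$. This gives a $T$ supported within $Cr_J$ of $B(x_e,A_1r)$, which satisfies the same bound with a constant $C(N)$.

Let $c_i$ and $b_i$ be associated to $Z$ by Lemma \ref{L9}. Then $c_J=d\Gamma_JT$. Define
\begin{equation}\label{rec}
w_e=\widetilde\Phi\Gamma_JT+\sum_{i\ge J}\widetilde\Phi b_i .
\end{equation}
Only generators of level at least $j+N$ occur here, so we can use (\ref{rec}) recursively, beginning with the highest bad level. The series converges in $L^s$, because its terms eventually involve only good generators. Its partial sums have differentials $\widetilde\Phi c_i$, which equal $\Phi c_i$ for large $i$. Hence $dw_e=Z$. By de Rham regularization there is a smooth primitive of $Z$ which is arbitrarily close to $w_e$ in $L^s$, and whose support is in an arbitrarily small neighborhood of that of $w_e$. We take it as $\widetilde\Phi e$.

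For large $N$, the generators occurring in (\ref{rec}) lie within $12A_1r$ of $x_e$. If $e$ is not conical, they lie within $2A_1r$. By induction, $\widetilde\Phi e$ is supported in $B(x_e,20A_1r)$. In particular, the supports at each level have bounded overlap, independently of $N$ and $\delta$.

Write $e\to e'$ if $e'$ is a bad generator occurring in (\ref{rec}). Let $\nu(e)$ be the largest number of nonconical members of a chain $e\to e'\to\dots\to e''$. If a member of the chain has level $i$ and is not conical, then $y=x_{e''}$ lies within $3A_1r_i$ of it. So $B(y,4A_1r_i)$ is not $\delta$-conical. By (C1), $\nu(e)\le\nu(\delta)$.

Let $\Lambda_\nu$ be the maximum of $r^{q-n/s}\|\widetilde\Phi e\|_s$ over the bad generators of degree $q$ with $\nu(e)\le\nu$. It is finite, and $\Lambda_{-1}=0$.

Suppose that $e$ is conical and $\nu(e)\le\nu$. By (C3), the number of bad generators of $\cC_J^q$ in $B(x_e,12A_1r)$ is at most $\theta_N(r/r_J)^n$, where $\theta_N\to0$ as $N\to\infty$. By H\"older's inequality, the part of $\Gamma_JT$ on bad generators has $\|\cdot\|_s$-norm at most $C\theta_N^{1/s-1/s'}r^{n/s-q}$. Also
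\[
\|\Gamma_JT\|_s\le Cr^{n/s-q},\qquad\sum_{i\ge J}\|b_i\|_s\le Cr_J\|Z\|_s\le C2^{-N}r^{n/s-q}.
\]
Therefore
\[
r^{q-n/s}\|\widetilde\Phi e\|_s\le C+C\big(\theta_N^{1/s-1/s'}+2^{-N}\big)\Lambda_\nu .
\]
Fix $N$ so that the coefficient of $\Lambda_\nu$ is at most $\frac12$, and then fix $\delta$.

If $e$ is not conical and $\nu(e)\le\nu$, then $\nu(e')\le\nu-1$ whenever $e\to e'$. The same estimates give the bound $C(N)(1+\Lambda_{\nu-1})$. Altogether,
\[
\Lambda_\nu\le\max\big(2C,\;C(N)(1+\Lambda_{\nu-1})\big).
\]
Since $\nu(e)\le\nu(\delta)$ for all $e$, this proves the lemma in degree $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
The Hodge star gives $\lambda_{p,i}=\lambda_{n+1-p,i}$, so we may assume that $p\le n-m$. By Lemma \ref{L11} and H\"older's inequality, $\|\widetilde\Phi b\|_2\le C\|b\|_2$ for $b\in\cK_j$ of nonnegative degree. Let $Z$ be an exact $p$-form. By Lemma \ref{L9}, for each $j\ge j_0$,
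\begin{equation}\label{dec}
Z=\widetilde\Phi c_j+d\Theta_j,\qquad\Theta_j=\sum_{i\ge j}\widetilde\Phi b_i,\qquad\|\Theta_j\|_2\le Cr_j\|Z\|_2 .
\end{equation}

The element $c_{j_0}=\Gamma_{j_0}\Phi^*Z$ is a coboundary, because $Z$ is exact. The complex $\cC_{j_0}$ has bounded size in the relevant degrees. So $(*)$ gives a primitive of $c_{j_0}$ with norm at most $C\|Z\|_2$. By (\ref{dec}), $Z$ has a primitive with norm at most $C\|Z\|_2$. Hence $\lambda_{p,1}\ge c$.

Next, $\dim\cC_j^p\le Cr_j^{-n}$. A space of exact $p$-forms of larger dimension contains a $Z\ne0$ with $c_j=0$. By (\ref{dec}), this form has a primitive of norm at most $Cr_j\|Z\|_2$. The variational formula of Cheeger and Dodziuk \cite{Do} now gives $\lambda_{p,i}\ge cr_j^{-2}$ whenever $i>Cr_j^{-n}$. Together with the bound on $\lambda_{p,1}$, this proves the theorem.
\end{proof}

\noindent{\bf Example.} Let $n=2m\ge6$. We construct metrics on $S^n$ with $\Ric_{m+2}$ bounded below, diameter bounded above and volume bounded below, for which $\lambda_{m,1}\to0$. They are doubly warped products
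\[
dr^2+f(r)^2g_{S^{m-1}}+h(r)^2g_{S^m},
\]
of the kind used by Otsu \cite{Ot}.

Choose positive nondecreasing functions $f_0,h_0$ on $[1,\infty)$ which are affine with positive slope for $r\ge3$. We require that $f_0$ be concave with $f_0(1)>f_0'(1)$, that $h_0$ be convex and constant on $[1,2]$, and that
\[
m\,h_0''/h_0\le-f_0''/f_0 .
\]
For instance, take $f_0''<0$ on $(2,3)$, and let $h_0''$ be a small bump supported there. Put $f=\epsilon f_0$ and $h=\epsilon h_0$. For small $\epsilon$, extend $h$ to $[0,1]$ as a constant, and extend $f$ as a concave function equal to $r$ near $0$. This gives a complete metric on $\R^m\times S^m$, with nonnegative sectional curvature for $r\le1$.

We check that $\Ric_{m+2}\ge0$ for $r\ge1$. Write tangent vectors as $\xi=(\xi_0,\xi_1,\xi_2)$, according to the three factors. Then
\begin{align*}
R(\zeta,\xi,\xi,\zeta)={}&-\tfrac{f''}{f}|\xi_0\zeta_1-\zeta_0\xi_1|^2-\tfrac{h''}{h}|\xi_0\zeta_2-\zeta_0\xi_2|^2-\tfrac{f'h'}{fh}|\xi_1\otimes\zeta_2-\zeta_1\otimes\xi_2|^2\\
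&+\tfrac{1-f'^2}{f^2}|\xi_1\wedge\zeta_1|^2+\tfrac{1-h'^2}{h^2}|\xi_2\wedge\zeta_2|^2 .
\end{align*}
Let $\xi$ be a unit vector and put $\sigma^2=|\xi_1|^2+|\xi_2|^2$. Sum over an orthonormal basis $\zeta$ of an $(m+3)$-plane containing $\xi$. This plane meets each subspace of dimension $d$ in dimension at least $d+3-m$. So the last two terms contribute at least $c\epsilon^{-2}\sigma^2/r^2$. The third term contributes at least $-C\sigma^2/r^2$. Since $\sum|\zeta_1|^2\ge2$ and $\sum|\zeta_2|^2\le m$, the first two terms contribute at least $-\frac{f''}{f}(1-C\sigma)\ge-C\sigma^2/r^2$. The total is nonnegative for small $\epsilon$, which we now fix.

Multiply distances by $\eta$ and let $\eta\to0$. The warping functions converge smoothly on $[1,2]$ to linear functions. On that interval, interpolate to a fixed doubly warped metric on $S^{m-1}\times D^{m+1}$. The resulting metrics on $S^n$ satisfy the required uniform bounds.

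Let $w=u(r)\,d\!\vol_{S^{m-1}}$, where $u=0$ for $r\le3\eta$, $u=1$ for $r\ge1$, and $u$ is affine in $\log r$ in between. The form $w$ is coclosed, hence coexact, and $\|w\|_2\ge c$. On the other hand,
\[
\|dw\|_2^2=C\int u'^2h^mf^{1-m}\,dr\le C\int u'^2\,r\,dr\le C/|\log3\eta| .
\]
Thus $\lambda_{m,1}\to0$. The product with a circle has dimension $2m+1$, has $\Ric_{m+3}$ bounded below, and has the same small eigenvalue. So Theorem \ref{T} fails for $k=\lceil n/2\rceil+2$ in every dimension $n\ge6$.

\section{Remarks}\label{S4}

\noindent 1. Section \ref{S3} uses only the lower Ricci bound, the diameter and volume bounds, and Proposition \ref{P}. So the eigenvalue estimate holds on any noncollapsed class of oriented manifolds with Ricci curvature bounded below and bounded diameter that satisfies this topological statement. Even for $k=1$, the proof is independent of the stability theorems for Alexandrov spaces.

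\medskip\noindent 2. Lemma \ref{L5} says that for $q\ge1$, the set where $\cH^q(\cF)$ is nonzero has dimension less than $n/2-q$. This is a condition of the same type as the support condition for a small map in intersection homology \cite{GM}. The idea of getting a Poincar\'e inequality from local topology and the fundamental class goes back to Semmes \cite{Se}, who treated functions on locally contractible spaces. The counting of nonconical scales in Lemma \ref{L11} follows \cite{CN}.

\medskip\noindent 3. For $n\ge6$, Theorem \ref{T} and the Example leave one value of $k$ undecided when $n$ is even, and two when $n$ is odd. We have also not addressed whether the eigenvalues converge along Gromov--Hausdorff convergent sequences in $\cM$, as they do for $k=1$ \cite{Leb,GT}.

\end{document}
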